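\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathscr{C}}
\newcommand{\tC}{\widetilde{\mathscr{C}}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dA}{\mathsf{A}}
\newcommand{\dC}{\mathsf{C}}
\newcommand{\dV}{\mathsf{V}}
\newcommand{\dM}{\mathsf{M}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\wP}{\mathsf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hc}{\mathbin{\nabla}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\La}{\Lambda}
\newcommand{\tLa}{\widetilde{\Lambda}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\ble}{\preccurlyeq}
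\newcommand{\epi}{\twoheadrightarrow}
\newcommand{\gmod}{\text{-}\mathrm{gmod}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}

\title[Rigidity and inversion for localized categories]
{Rigidity and inversion for the localized categories $\widetilde{\mathscr C}_{w,v}$ over quiver Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Localization, Monoidal category, Open Richardson variety, Quiver Hecke algebra, Reflection functor}
\subjclass[2020]{18M05, 16D90, 17B37}

\begin{document}

\begin{abstract}
We prove that the localization $\tC_{w,v}$ of the category $\Cc_{w,v}$ of modules over a quiver Hecke algebra is rigid, and that it is monoidally equivalent to $(\tC_{w^{-1},v^{-1}})^\rev$.

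These results hold for all Weyl group elements $v\ble w$, in every symmetrizable type and over every field. Kashiwara, Kim, Oh and Park obtained both of them for $v=\id$, and the right rigidity for general $v$. We construct the duals of simple objects from duals in $\tC_w$. The equivalence is induced by reflection functors, and we determine its values on the inverted determinantial modules.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $R$ be a quiver Hecke algebra associated with a symmetrizable Kac--Moody algebra, and let $R\gmod$ be the monoidal category of finite-dimensional graded $R$-modules. For Weyl group elements $v\ble w$, Kashiwara, Kim, Oh and Park studied the monoidal subcategories $\Cc_w$, $\Cc_{*,v}$ and $\Cc_{w,v}=\Cc_w\cap\Cc_{*,v}$ of $R\gmod$ (\cite{KKOP18}). By inverting the \emph{determinantial modules} $\dM(w\la,v\la)$ in $\Cc_{w,v}$, they obtained an abelian monoidal category $\tC_{w,v}$, which categorifies the coordinate ring of an \emph{open Richardson variety} (\cite{II}). It comes with an exact monoidal functor $Q_{w,v}\colon\Cc_{*,v}\to\tC_{w,v}$. When $v=\id$, one writes $Q_w\colon R\gmod\to\tC_w$.

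The category $\tC_w$ is left rigid by \cite{I}. The main theorem of \cite{II} says that the functor $\psi_*$, which reverses the order of the strands, induces a monoidal equivalence $(\tC_{w^{-1}})^\rev\simeq\tC_w$. Here $\rev$ denotes the reversed tensor product. It follows that $\tC_w$ is rigid. For general $v$, the category $\tC_{w,v}$ was shown to be right rigid in \cite{III}, and its cluster structure in symmetric type was studied in \cite{Bi26,KKOP26}. To our knowledge, neither the left rigidity nor an analogue of the equivalence has been established for general $v$. This paper proves both.

\smallskip
Our first main result is that
\[
\text{\emph{$\tC_{w,v}$ is rigid for all $v\ble w$}}
\]
(Theorem~\ref{th:rigid}). The functor $\Cc_w\to\tC_{w,v}$ of \cite{III} does not in general extend to $\tC_w$, so duals cannot simply be transported from $\tC_w$. We transport them one simple module at a time. Every simple module $Y$ is the head of a product $Y^+\circ Y^-$ with $Y^+\in\Cc_{*,v}$ and $Y^-\in\Cc_v$. The operation $Y\mapsto Y^+$ is compatible with an epimorphism $X\circ Y\epi S$ as soon as a certain integer $d$ is additive on it, and $d$ is computed by the $R$-matrix with $\dM(v\rho,\rho)$. For a simple module $M\in\Cc_{w,v}$, we first replace $M$ by the head $U$ of $M\circ\dM(v\la,\la)$ with $\la$ large. The module $U$ commutes with $\dM(v\rho,\rho)$, which forces the additivity. Applying $Y\mapsto Y^+$ to the evaluation morphism of $Q_w(U)$ then gives a left dual of $M$ (Proposition~\ref{prop:duals}). A lemma on extensions passes from simple objects to all objects.

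\smallskip
Our second main result is a monoidal equivalence
\[
(\tC_{w^{-1},v^{-1}})^\rev\simeq\tC_{w,v}\qquad\text{for all $v\ble w$}
\]
(Theorem~\ref{th:equiv}). It is induced by $\Psi_v=\F_{i_1}\cdots\F_{i_l}\psi_*$, where $v=s_{i_1}\cdots s_{i_l}$ is a reduced expression and the $\F_i$ are the \emph{reflection functors} of \cite{KKOP25,Mur}. For $v=\id$ it is the equivalence of \cite{II}. It may be viewed as a categorical counterpart of the isomorphism between the open Richardson varieties of $(w,v)$ and $(w^{-1},v^{-1})$, called the chiral map in \cite{GL}; no geometry is used below.

In general $\Psi_v$ does not send $\Cc_{w^{-1},v^{-1}}$ to $\Cc_{w,v}$. What we show is that it matches the kernels of the two localization functors and sends the inverted modules to invertible objects. For this we determine the simple modules killed by $Q_{w,v}$ (Proposition~\ref{prop:kernel}), and prove a formula which expresses $\Psi_v$ on simple modules through heads of products with determinantial modules (Proposition~\ref{prop:exchange}). The induction behind this formula is modelled on the construction of generalized determinantial modules in \cite[Theorem 2.18]{II}.

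\smallskip
Section~1 collects the results that we quote. Section~2 treats the decomposition $Y\mapsto(Y^+,Y^-)$ and the kernel of $Q_{w,v}$. Rigidity is proved in Section~3, without using \cite{III} or reflection functors. The equivalence is constructed in Section~4, which is independent of Section~3.

\section{Preliminaries}

\subsection{Quiver Hecke algebras and $R$-matrices}

We keep the notation of \cite{II}, and quote that paper with the numbering of its arXiv version of August 2022. The base field, the Cartan datum and the polynomials defining $R$ are arbitrary. We fix $v\ble w$. The categories $\Cc_w$ and $\Cc_{w^{-1}}$ involve only the indices which occur in a reduced expression of $w$, so \emph{we assume that these indices exhaust $I$}. Put $\rho=\sum_{i\in I}\La_i$. We write $\la\gg0$ if $\la\in\wP_+$ and all the $\ang{h_i,\la}$ are sufficiently large. Homomorphisms and isomorphisms of objects are understood up to grading shifts, except in the definition of duals and of monoidal functors.

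For an $R(\beta)$-module $M$, we have $\wt M=-\beta$, and we put $\wt_iM=\ang{h_i,\wt M}$ and
\[
\W(M)=\{\gamma\mid e(\gamma,\beta-\gamma)M\ne0\},\qquad
\W^*(M)=\{\gamma\mid e(\beta-\gamma,\gamma)M\ne0\}.
\]
We write $\Res_{*,\gamma}M=e(\beta-\gamma,\gamma)M$, and $M\hc N$ for the head of the convolution product $M\circ N$. The shuffle lemma \cite[Proposition 1.7]{II} gives $\W^*(M\circ N)=\W^*(M)+\W^*(N)$. If $M,N,S$ are simple, then $S$ is a quotient of $M\circ N$ if and only if $M\otimes N$ embeds in the restriction of $S$. In that case
\begin{equation}\label{eq:W}
\W(M)\subset\W(S),\quad \W^*(N)\subset\W^*(S),\quad \W^*(M)-\wt N\subset\W^*(S).
\end{equation}
The functor $\psi_*\colon(R\gmod)^\rev\to R\gmod$ is an involutive monoidal equivalence which interchanges $\W$ and $\W^*$. The linear dual $\star$ fixes simple modules and satisfies $(M\circ N)^\star\simeq N^\star\circ M^\star$.

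A simple module is \emph{affreal} if it is real and has an affinization. If $M,N$ are simple and one of them is affreal, then $\mathbf r_{M,N}\colon M\circ N\to N\circ M$ denotes the $R$-matrix, $\La(M,N)$ its degree, and $\tLa(M,N)=\frac12\bigl(\La(M,N)+(\wt M,\wt N)\bigr)$.

\begin{prop}\label{prop:R}
Let $L$ be affreal and let $M,N$ be simple.
\begin{enumerate}[\rm(i)]
\item Every homomorphism $L\circ M\to M\circ L$ is a multiple of $\mathbf r_{L,M}$. Its image $L\hc M$ is simple and determines $M$. The same holds for $\mathbf r_{M,L}$ and $M\hc L$.
\item The module $L\circ M$ is simple if and only if $\mathbf r_{L,M}$ is an isomorphism. We then say that $L$ and $M$ \emph{commute}, and $\La(L,M)=-\La(M,L)$. A product of pairwise commuting simple modules, all but at most one affreal, is simple. For large $n$, the simple module $M\hc L^{\circ n}$ commutes with $L$.
\item If $f\colon K_1\to K_2\circ M$ and $g\colon M\circ K_3\to K_4$ are non-zero, then so is the composition $K_1\circ K_3\to K_2\circ M\circ K_3\to K_2\circ K_4$.
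\item Let $S$ be a simple quotient of $M\circ N$. If $L$ commutes with $M$, then $\La(L,S)=\La(L,M)+\La(L,N)$. If $L$ commutes with $N$, or if $\tLa(M,L)=0$, then $\La(S,L)=\La(M,L)+\La(N,L)$.
\item If $M$ is affreal and $\La(L,M\hc N)=\La(L,M)+\La(L,N)$, then $L\circ M\circ N$ has a simple head.
\end{enumerate}
\end{prop}

For (i) and (ii) see \cite{KKKO15,KP18} and \cite[Corollary 3.18]{I}; for (iii) see \cite[\S3.1]{KKKO18}; for (v) see \cite[Lemma 2.8]{II}. In (iv), if $L$ commutes with $N$, then the composition
\[
M\circ N\circ L\simeq M\circ L\circ N\to L\circ M\circ N\to L\circ S
\]
is non-zero by (iii), and it induces $\mathbf r_{S,L}$ (cf.\ \cite[\S3.2]{KKKO18}). The first case follows by applying $\psi_*$, and the last case is the image of \cite[Corollary 2.12]{II} under $\psi_*$.

A pair $(M,N)$ is \emph{unmixed} if $\W^*(M)\cap\W(N)\subset\{0\}$.

\begin{lem}[{cf.\ \cite[\S2.1]{II}}]\label{lem:unmixed}
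Let $(M,N)$ be unmixed. Then $\Res_{*,-\wt N}(M\circ N)=M\otimes N$. If $M$ and $N$ have simple heads, then so does $M\circ N$. If they are simple and one is affreal, then $\tLa(M,N)=0$.
\end{lem}

The second assertion follows from the first, because a submodule of $M\circ N$ is proper if and only if its restriction is proper in $M\otimes N$.

For simple $M$, put $\tF_iM=L(i)\hc M$ and $\tF_i^*M=M\hc L(i)$. We write $\tF_i^{*a}$ for $(\tF_i^*)^a$.

\begin{prop}[{\cite{LV11}, \cite[\S2.3]{II}}]\label{prop:crystal}
Let $M,K$ be simple and $a,b\ge0$.
\begin{enumerate}[\rm(i)]
\item If $i\ne j$, then $\tF_i$ commutes with $\tF_j^*$, $\tF_i$ preserves $\eps_j^*$, and $\tF^*_j$ preserves $\eps_i$.
\item We have $\eps_i^*(\tF_i^aM)=\max\bigl(\eps_i^*(M),\,a-\wt_iM-\eps_i(M)\bigr)$, and likewise with the starred and unstarred symbols interchanged.
\item Suppose $\eps_i(K)=\eps_i^*(K)=0$ and $a+b=\wt_iK$. Then $\tF_i^a\tF_i^{*b}K\simeq\tF_i^{*b}\tF_i^aK$, this module commutes with $L(i)$, and $\eps_i(\tF_i^{*b}K)=\eps_i^*(\tF_i^aK)=0$.
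\end{enumerate}
\end{prop}

For $\la\in\wP_+$, let $R^\la$ be the cyclotomic quotient. A simple module $M$ is an $R^\la$-module if and only if $\eps_j^*(M)\le\ang{h_j,\la}$ for all $j$. The number of simple $R^\la$-modules of weight $-\gamma$ is the multiplicity of $\la-\gamma$ in the irreducible module $V(\la)$ (\cite{LV11,KK11}). In particular, $\dM(v\la,\la)$ is the only one of weight $v\la-\la$.

\subsection{The categories $\Cc_{w,v}$ and their localizations}

Let $u$ be a Weyl group element. A module $M$ lies in $\Cc_u$ if $\W(M)$ is contained in the cone spanned by $\Delta_+\cap u\Delta_-$. It lies in $\Cc_{*,u}$ if $\W^*(M)$ is contained in the cone spanned by $\Delta_+\cap u\Delta_+$. These categories are stable under products, subquotients and extensions. The cones spanned by $\W(M)$ and $\W^*(M)$ are spanned by roots belonging to these sets (\cite[Proposition 3.7]{TW16}). Hence
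\begin{equation}\label{eq:cone}
\begin{aligned}
M\in\Cc_u&\iff (u\rho,\gamma)\le0\ \text{ for all }\gamma\in\W(M),\\
M\in\Cc_{*,u}&\iff (u\rho,\gamma)\ge0\ \text{ for all }\gamma\in\W^*(M),
\end{aligned}
\end{equation}
and the inequalities are then strict for $\gamma\ne0$. In particular, $(M,N)$ is unmixed if $M\in\Cc_{*,u}$ and $N\in\Cc_u$.

For $\la\in\wP_+$, set
\[
\dA_\la=\dM(w\la,v\la)\in\Cc_{w,v},\quad \dC_\la=\dM(w\la,\la)\in\Cc_w,\quad \dV_\la=\dM(v\la,\la)\in\Cc_v.
\]
These modules are affreal. We have $\dC_\la\simeq\dA_\la\hc\dV_\la$ and $\dA_\la\circ\dA_\mu\simeq\dA_{\la+\mu}$, and the last formula also holds for $\dC$ and $\dV$ (\cite[Proposition 1.12]{II}).

\begin{thm}[{\cite[Theorems 1.4, 4.4, 4.5 and Proposition 1.5]{II}}]\label{th:loc}\
\begin{enumerate}[\rm(i)]
\item For $X\in\Cc_{*,v}$, there is a functorial homomorphism $R_\la(X)\colon\dA_\la\circ X\to X\circ\dA_\la$ of degree $-(w\la+v\la,\wt X)$. It is an isomorphism if $X\in\Cc_{w,v}$.
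\item The category $\tC_{w,v}$ is abelian, with exact tensor product. There is an exact monoidal functor $Q_{w,v}\colon\Cc_{*,v}\to\tC_{w,v}$ which is universal among the graded monoidal functors making all $\dA_\la$ and all $R_\la(X)$ invertible.
\item We have $\Hom(Q_{w,v}X,Q_{w,v}Y)=\varinjlim_\la\Hom(\dA_\la\circ X,Y\circ\dA_\la)$. Every object of $\tC_{w,v}$ is isomorphic to $\dA_\la^{-1}\circ Q_{w,v}(M)$ with $M\in\Cc_{w,v}$.
\end{enumerate}
\end{thm}

The functor $Q_{w,v}$ sends simple modules of $\Cc_{w,v}$ to simple objects, and we omit it on $\Cc_{w,v}$. We write $\dA_{\la-\mu}=\dA_\la\circ\dA_\mu^{-1}$. For $v=\id$, the theorem concerns $\dC_\la$ and $Q_w$. After shrinking $I$, part (i) shows for any $u$ that $\dM(u\la,\la)$ commutes with every simple $M\in\Cc_u$, and that
\begin{equation}\label{eq:central}
\La\bigl(M,\dM(u\la,\la)\bigr)=(u\la+\la,\wt M).
\end{equation}

\begin{thm}[{\cite[\S3]{II}}]\label{th:Cw}
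Let $S$ be a simple module.
\begin{enumerate}[\rm(i)]
\item The category $\tC_w$ is rigid.
\item $Q_w(S)\not\simeq0$ if and only if $\La(\dC_\la,S)=-(w\la+\la,\wt S)$ for all $\la\in\wP_+$.
\item $Q_w(\psi_*S)\not\simeq0$ if and only if $Q_{w^{-1}}(S)\not\simeq0$.
\item $Q_w\bigl(\psi_*\dM(w^{-1}\la,\la)\bigr)\simeq\dC_{-w^{-1}\la}$ for $\la\in\wP_+$.
\end{enumerate}
\end{thm}

Since $\dC_\la$ is a quotient of $\dA_\la\circ\dV_\la$, we have $Q_w(\dV_\la)\not\simeq0$.

\begin{lem}\label{lem:loc}
Let $X\in\Cc_{*,v}$ be simple. If $Q_{w,v}(X)\not\simeq0$, then $Q_{w,v}(\dA_\mu\hc X)\simeq\dA_\mu\circ Q_{w,v}(X)$ for all $\mu\in\wP_+$, and $\dA_\mu\hc X\in\Cc_{w,v}$ for $\mu\gg0$. Conversely, if $\dA_\mu\hc X\in\Cc_w$ for some $\mu$, then $Q_{w,v}(X)\not\simeq0$.
\end{lem}

\begin{proof}
Suppose $Q_{w,v}(X)\not\simeq0$. Then $R_\mu(X)$ is non-zero, so its image is $\dA_\mu\hc X$. Since $Q_{w,v}$ is exact and inverts $R_\mu(X)$, the first formula follows. Write $Q_{w,v}(X)\simeq\dA_\la^{-1}\circ M$ with $M\in\Cc_{w,v}$. For $\mu\gg0$, this isomorphism is represented by a non-zero homomorphism $\dA_\mu\circ X\to M\circ\dA_{\mu-\la}$. Its image lies in $\Cc_{w,v}$ and has head $\dA_\mu\hc X$. For the converse, $\dA_\mu\hc X$ is a quotient of $\dA_\mu\circ X$ which lies in $\Cc_{w,v}$, and so is not killed by $Q_{w,v}$.
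\end{proof}

\section{Decomposition of simple modules and the kernel of $Q_{w,v}$}

\subsection{The decomposition associated with $v$}

For a non-zero module $Y$, put
\[
d(Y)=\max\{-(v\rho,\gamma)\mid\gamma\in\W^*(Y)\}.
\]
Then $d(X\circ Y)=d(X)+d(Y)$. Part (i) below is a case of the cuspidal decomposition of \cite{TW16,KKOP18}.

\begin{prop}\label{prop:dec}
Let $X,Y$ be simple modules.
\begin{enumerate}[\rm(i)]
\item There are unique simple modules $Y^+\in\Cc_{*,v}$ and $Y^-\in\Cc_v$ such that $Y\simeq Y^+\hc Y^-$. The maximum $d(Y)$ is attained only at $\gamma_Y=-\wt Y^-$, and $\Res_{*,\gamma_Y}Y\simeq Y^+\otimes Y^-$.
\item $d(Y)=\tLa(Y,\dV_\rho)$.
\item If $S$ is a simple quotient of $X\circ Y$ with $d(S)=d(X)+d(Y)$, then $S^+$ is a quotient of $X^+\circ Y^+$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Choose $\gamma$ attaining the maximum, and a simple submodule $Y^+\otimes Y^-$ of $\Res_{*,\gamma}Y$. For $\delta^+\in\W^*(Y^+)$ and $\delta^-\in\W(Y^-)$, both $\gamma+\delta^+$ and $\gamma-\delta^-$ lie in $\W^*(Y)$. Hence $(v\rho,\delta^+)\ge0\ge(v\rho,\delta^-)$, and \eqref{eq:cone} gives $Y^+\in\Cc_{*,v}$ and $Y^-\in\Cc_v$.

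Conversely, consider any such decomposition. Every element of $\W^*(Y)$ has the form $-\wt Y^-+\delta^+-\delta^-$ with $\delta^\pm$ as above. The strict inequalities in \eqref{eq:cone} show that the maximum is attained only when $\delta^+=\delta^-=0$. Lemma~\ref{lem:unmixed} gives the formula for the restriction, and hence the uniqueness.

(ii) We have $\tLa(Y^+,\dV_\rho)=0$ by Lemma~\ref{lem:unmixed}. By Proposition~\ref{prop:R}(iv) and \eqref{eq:central},
\[
\tLa(Y,\dV_\rho)=\tLa(Y^-,\dV_\rho)=\tfrac12\bigl((v\rho+\rho)+(v\rho-\rho),\wt Y^-\bigr)=d(Y).
\]

(iii) Suppose $\gamma_S=\gamma_1+\gamma_2$ with $\gamma_1\in\W^*(X)$ and $\gamma_2\in\W^*(Y)$. The hypothesis and (i) force $\gamma_1=\gamma_X$ and $\gamma_2=\gamma_Y$. So only one term occurs in the shuffle lemma, and
\[
(X^+\circ Y^+)\otimes(X^-\circ Y^-)\simeq\Res_{*,\gamma_S}(X\circ Y)\epi S^+\otimes S^-.
\]
Forgetting the action on the second factors, we get a non-zero homomorphism $X^+\circ Y^+\to S^+$.
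\end{proof}

\subsection{Kernel of the localization functor}

\begin{lem}\label{lem:V}
Let $X\in\Cc_{*,v}$ be simple and $\la,\mu\in\wP_+$.
\begin{enumerate}[\rm(i)]
\item $(X\hc\dV_\la)\hc\dV_\mu\simeq X\hc\dV_{\la+\mu}$ and $\dA_\mu\hc(X\hc\dV_\la)\simeq(\dA_\mu\hc X)\hc\dV_\la$.
\item Suppose $\la\gg0$ or $X=\one$. Then, for every $\mu$, the module $X\hc\dV_\la$ commutes with $\dV_\mu$, and
\[
\dC_\mu\hc(X\hc\dV_\la)\simeq(\dA_\mu\hc X)\hc\dV_{\la+\mu}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) The modules $X\circ\dV_\la\circ\dV_\mu$ and $\dA_\mu\circ X\circ\dV_\la$ have simple heads, by Proposition~\ref{prop:R}(i) and Lemma~\ref{lem:unmixed}.

(ii) By Proposition~\ref{prop:R}(ii), $U_0=X\hc\dV_{n\rho}$ commutes with $\dV_\rho$ for some $n$, and we may take $n=0$ if $X=\one$. Then $U_0$ commutes with each factor $\dV_{\La_i}$ of $\dV_\rho$, so $U_0\circ\dV_\mu$ is simple for every $\mu$. Hence, for $\la\in n\rho+\wP_+$, the module $U=X\hc\dV_\la\simeq U_0\circ\dV_{\la-n\rho}$ commutes with every $\dV_\mu$. Now $\dC_\mu\hc U$ is a quotient of
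\[
\dA_\mu\circ\dV_\mu\circ U\simeq\dA_\mu\circ(X\hc\dV_{\la+\mu}),
\]
and (i) applies.
\end{proof}

\begin{prop}\label{prop:kernel}
For a simple module $X\in\Cc_{*,v}$, the following conditions are equivalent.
\begin{enumerate}[\rm(a)]
\item $Q_{w,v}(X)\not\simeq0$.
\item $Q_w(X\hc\dV_\la)\not\simeq0$ for all $\la\in\wP_+$.
\item $Q_w(X\hc\dV_\la)\not\simeq0$ for all $\la\gg0$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (a). By Lemma~\ref{lem:loc}, $S=\dA_\mu\hc X$ lies in $\Cc_w$ for some $\mu$. Every $\dC_\eta$ commutes with $S$, so Proposition~\ref{prop:R}(iv) gives
\[
\La(\dC_\eta,S\hc\dV_\la)=\La(\dC_\eta,S)+\La(\dC_\eta,\dV_\la).
\]
Neither $S$ nor $\dV_\la$ is killed by $Q_w$. Hence $Q_w(S\hc\dV_\la)\not\simeq0$ by Theorem~\ref{th:Cw}(ii). By Lemma~\ref{lem:V}(i), $S\hc\dV_\la$ is a quotient of $\dA_\mu\circ(X\hc\dV_\la)$, which gives (b).

Clearly (b) implies (c). Assume (c), and take $\la\gg0$. By Lemma~\ref{lem:loc} for $Q_w$, the module $\dC_\mu\hc(X\hc\dV_\la)$ lies in $\Cc_w$ for some $\mu$. By Lemma~\ref{lem:V}(ii) and \eqref{eq:W}, so does $\dA_\mu\hc X$. Lemma~\ref{lem:loc} now gives (a).
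\end{proof}

\begin{rem}
The condition $Q_w(X)\not\simeq0$ alone is weaker than (a). In type $A_2$, take $w=s_1s_2$, $v=s_1$ and $X=L(2)$. Then $Q_w$ does not kill $X$, but it kills $X\hc\dV_{\La_1}=L(2)\hc L(1)$. Thus the homomorphism called $\psi$ in step (i) of the proof of \cite[Theorem 4.5]{II} can vanish. This does not affect that theorem, since $Q_{w,v}(X)\simeq0$ in such a case.
\end{rem}

\section{Rigidity of the category $\tC_{w,v}$}

We follow the convention of \cite{II}. An object $X$ is a \emph{left dual} of $Y$, and $Y$ is a \emph{right dual} of $X$, if there are morphisms $\ev\colon X\otimes Y\to\one$ and $\coev\colon\one\to Y\otimes X$ such that
\[
(\ev\otimes X)(X\otimes\coev)=\id_X,\qquad (Y\otimes\ev)(\coev\otimes Y)=\id_Y.
\]

\subsection{Duals and extensions}

Statements like the following lemma are known (cf.\ \cite{EP}). We prove the form that we need.

\begin{lem}\label{lem:ext}
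Let $\T$ be an essentially small abelian monoidal category with exact tensor product. Then the class of objects having a right dual is closed under extensions, and so is the class of objects having a left dual.
\end{lem}

\begin{proof}
Replacing $\T$ by $\T^\rev$, it suffices to treat right duals. Recall from \cite[\S8.6]{KS06} that the left exact contravariant additive functors on $\T$ form an abelian category $\operatorname{Ind}(\T)$, in which $\T$ is a full subcategory closed under extensions. For $X,B\in\T$, let $H_B(X)\in\operatorname{Ind}(\T)$ be the functor $Z\mapsto\Hom(X\otimes Z,B)$.

Let $0\to X_1\to X\xrightarrow{p}X_2\to0$ be exact, and let $Y_k$ be a right dual of $X_k$. Then $H_B(X_k)\simeq Y_k\otimes B$. We claim that
\begin{equation}\label{eq:H}
0\to H_B(X_2)\to H_B(X)\to H_B(X_1)\to0
\end{equation}
is exact. Only the surjectivity needs a proof. Given $h\colon X_1\otimes Z\to B$, we must find an epimorphism $\pi\colon Z'\to Z$ such that $h(X_1\otimes\pi)$ extends to $X\otimes Z'$. Pushing out along $h$ gives an exact sequence
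\[
0\to B\to E\xrightarrow{p'}X_2\otimes Z\to0
\]
and a morphism $\tilde h\colon X\otimes Z\to E$ which extends $h$ and satisfies $p'\tilde h=p\otimes Z$. Let $Z'$ be the fiber product of the epimorphism $Y_2\otimes p'$ and the morphism $\coev\otimes Z\colon Z\to Y_2\otimes X_2\otimes Z$. The projection $\pi\colon Z'\to Z$ is an epimorphism. The other projection corresponds by adjunction to $s\colon X_2\otimes Z'\to E$ with $p's=X_2\otimes\pi$. Then $\tilde h(X\otimes\pi)-s(p\otimes Z')$ takes values in $B$ and is the required extension.

By \eqref{eq:H}, $H_B(X)$ lies in $\T$. Put $Y=H_\one(X)$, with its tautological morphism $\ev\colon X\otimes Y\to\one$. This induces $Y\otimes B\to H_B(X)$, compatibly with the corresponding isomorphisms for $X_1$ and $X_2$. By the five lemma it is an isomorphism. In other words,
\[
\Hom(Z,Y\otimes B)\to\Hom(X\otimes Z,B),\qquad f\mapsto(\ev\otimes B)(X\otimes f),
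\]
is bijective for all $Z$ and $B$. Let $\coev$ be the preimage of $\id_X$ for $Z=\one$ and $B=X$. The first adjunction identity holds by definition. The second follows from it and from the injectivity for $Z=Y$ and $B=\one$.
\end{proof}

\subsection{Duals of simple objects}

The next lemma uses Proposition~\ref{prop:R}(iii) in the spirit of \cite[\S5]{I}. In its proof we write $\otimes$ for the convolution product, to distinguish it from composition.

\begin{lem}\label{lem:pair}
Let $X,Y\in\Cc_{w,v}$ be simple, and suppose that there is an epimorphism $f\colon X\circ Y\epi\dA_\nu$. Then $\dA_\nu^{-1}\circ X$ is a left dual of $Y$, and $Y\circ\dA_\nu^{-1}$ is a right dual of $X$, up to grading shifts.
\end{lem}

\begin{proof}
Write $A=\dA_\nu$ and $X'=A^{-1}\otimes X$, and shift $X$ so that $f$ has degree zero. Applying $\star$ to $f$ gives a monomorphism $g\colon A\to Y\otimes X$. By Proposition~\ref{prop:R}(iii),
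\[
h=(Y\otimes f)(g\otimes Y)\colon A\otimes Y\to Y\otimes A
\]
is non-zero. It is an isomorphism, since both modules are simple. Choose an isomorphism $c\colon A^{-1}\otimes Y\to Y\otimes A^{-1}$, and put
\[
\ev=A^{-1}\otimes f\colon X'\otimes Y\to\one,\qquad
\coev_0=(c\otimes X)(A^{-1}\otimes g)\colon\one\to Y\otimes X'.
\]
Then $\zeta=(Y\otimes\ev)(\coev_0\otimes Y)$ equals $(c\otimes A)(A^{-1}\otimes h)$, so it is an isomorphism. The morphism $\coev=(\zeta^{-1}\otimes X')\coev_0$ has degree zero and satisfies $(Y\otimes\ev)(\coev\otimes Y)=\id_Y$.

It follows that $z=(\ev\otimes X')(X'\otimes\coev)$ satisfies $\ev\,(z\otimes Y)=\ev$. As $\ev\ne0$, the endomorphism $z-\id$ of the simple object $X'$ is not invertible. Hence $z=\id$, and $X'$ is a left dual of $Y$. Since $X\simeq A\otimes X'$, the object $Y\otimes A^{-1}$ is a right dual of $X$.
\end{proof}

\begin{prop}\label{prop:duals}
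Let $M\in\Cc_{w,v}$ be simple.
\begin{enumerate}[\rm(i)]
\item Let $\la\gg0$. There are $\nu\in\wP_+$ and a simple $N\in\Cc_w$ with an epimorphism $N\circ(M\hc\dV_\la)\epi\dC_\nu$. For any such pair, $N^+\in\Cc_{w,v}$, and $\dA_\nu^{-1}\circ N^+$ is a left dual of $M$ up to a grading shift.
\item There are $\nu\in\wP_+$ and a simple $N\in\Cc_w$ with an epimorphism $M\circ N\epi\dC_\nu$. For any such pair, $N^+\in\Cc_{w,v}$, and $N^+\circ\dA_\nu^{-1}$ is a right dual of $M$ up to a grading shift.
\end{enumerate}
\end{prop}

\begin{proof}
In both cases $N^+\in\Cc_{w,v}$, because $\W(N^+)\subset\W(N)$. Note also that $\dC_\nu^+\simeq\dA_\nu$.

(i) Put $U=M\hc\dV_\la$, so that $U^+\simeq M$. By Proposition~\ref{prop:kernel}, $Q_w(U)\not\simeq0$. This object has a left dual in $\tC_w$, which we write as $\dC_\nu^{-1}\circ N$ with $N\in\Cc_w$. The evaluation is non-zero. It is therefore represented by a non-zero homomorphism $\dC_\mu\circ N\circ U\to\dC_{\nu+\mu}$ for some $\mu$. Replace $\nu$ by $\nu+\mu$, and $N$ by a suitable composition factor of $\dC_\mu\circ N$. This gives the required epimorphism $N\circ U\epi\dC_\nu$.

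By Lemma~\ref{lem:V}(ii), $U$ commutes with $\dV_\rho$. So Proposition~\ref{prop:R}(iv) gives
\[
\tLa(\dC_\nu,\dV_\rho)=\tLa(N,\dV_\rho)+\tLa(U,\dV_\rho).
\]
By Proposition~\ref{prop:dec}(ii), this says that $d(\dC_\nu)=d(N)+d(U)$. Proposition~\ref{prop:dec}(iii) now yields $N^+\circ M\epi\dA_\nu$, and Lemma~\ref{lem:pair} applies.

(ii) The pair $(\nu,N)$ is obtained in the same way from the right dual of $M$ in $\tC_w$, using that $\dC_\mu$ commutes with $M$. We have $d(M)=0$, so $d(\dC_\nu)\le d(M\circ N)=d(N)$. The reverse inequality follows from $\W^*(N)\subset\W^*(\dC_\nu)$. Hence Proposition~\ref{prop:dec}(iii) yields $M\circ N^+\epi\dA_\nu$, and Lemma~\ref{lem:pair} applies again.
\end{proof}

\begin{thm}\label{th:rigid}
For all $v\ble w$, the monoidal category $\tC_{w,v}$ is rigid.
\end{thm}

\begin{proof}
Simple modules of $\Cc_{w,v}$ have both duals in $\tC_{w,v}$ by Proposition~\ref{prop:duals}. By Lemma~\ref{lem:ext} and induction on the length, so does every module of $\Cc_{w,v}$. Every object of $\tC_{w,v}$ is the product of such a module and an invertible object.
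\end{proof}

The right rigidity was first proved in \cite{III}; the new assertion is the left rigidity. It shows that the right dual functor is an anti-equivalence, so that it permutes the isomorphism classes of simple objects of $\tC_{w,v}$.

\section{Equivalence between $(\tC_{w^{-1},v^{-1}})^\rev$ and $\tC_{w,v}$}

\subsection{Reflection functors}

Let $X$ be a simple module with $\eps_i(X)=0$, and put $b=\eps_i^*(X)$. Then $X\simeq\tF_i^{*b}K$ with $\eps_i(K)=\eps_i^*(K)=0$, and $b\le\wt_iK$ by Proposition~\ref{prop:crystal}(ii). Saito's crystal reflection \cite{Saito} is
\[
\sigma_iX=\tF_i^{\,\wt_iK-b}K.
\]
It is a bijection from the simple modules with $\eps_i=0$ to those with $\eps_i^*=0$. It acts on weights by $s_i$, and $\psi_*\sigma_i\psi_*=\sigma_i^{-1}$. For $m\ge b$ we have $m+\wt_iX=(m-b)+(\wt_iK-b)\ge0$, and
\begin{equation}\label{eq:step}
\tF_i^{\,m+\wt_iX}X\simeq\tF_i^{*m}\sigma_iX.
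\end{equation}
Indeed, Proposition~\ref{prop:crystal}(iii) gives this for $m=b$, and shows that both sides then commute with $L(i)$. The general case follows on multiplying by $L(i)^{\circ(m-b)}$.

\begin{thm}[{\cite{KKOP25,Mur}; see also \cite{KKOP26}}]\label{th:refl}
There is a monoidal equivalence
\[
\F_i\colon\{M\in R\gmod\mid E_iM=0\}\xrightarrow{\ \sim\ }\{M\in R\gmod\mid E_i^*M=0\}
\]
which commutes with the grading shift and satisfies $\F_iX\simeq\sigma_iX$ for simple $X$.
\end{thm}

Fix a reduced expression $v=s_{i_1}\cdots s_{i_l}$, and put $v_k=s_{i_{k+1}}\cdots s_{i_l}$. For $v^{-1}$ we always use the reversed expression. A \emph{chain} for $v$ is a sequence $(X_0,\dots,X_l)$ of simple modules such that
\[
\eps_{i_k}(X_k)=0\quad\text{and}\quad X_{k-1}\simeq\sigma_{i_k}X_k\qquad(1\le k\le l).
\]
Then $(\psi_*X_l,\dots,\psi_*X_0)$ is a chain for $v^{-1}$, which we call the \emph{mirror chain}.

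For $\la\in\wP$, put $b_k(\la)=\ang{h_{i_k},v_k\la}$. Then
\begin{equation}\label{eq:b}
b_k(-v^{-1}\nu)=\ang{h_{i_k},s_{i_{k-1}}\cdots s_{i_1}\nu}.
\end{equation}
Thus, for $\nu\in\wP_+$, both $b_k(\nu)$ and $b_k(-v^{-1}\nu)$ are values of positive coroots on $\nu$. They are non-negative, and they are large when $\nu\gg0$.

Fix a chain. We call $\la\in\wP$ \emph{admissible} if $b_k(\la)\ge\eps^*_{i_k}(X_k)$ for all $k$. In that case
\[
a_k(\la):=b_k(\la+\wt X_l)=b_k(\la)+\wt_{i_k}X_k\ge0,
\]
and we put
\[
Z_k(\la)=\tF_{i_{k+1}}^{a_{k+1}(\la)}\cdots\tF_{i_l}^{a_l(\la)}X_l\qquad(0\le k\le l).
\]

\begin{lem}\label{lem:grid}
If $\la$ is admissible, then $\eps_{i_k}(Z_k(\la))=0$ for $1\le k\le l$, and
\[
Z_0(\la)\simeq\tF_{i_l}^{*b_l(\la)}\cdots\tF_{i_1}^{*b_1(\la)}X_0.
\]
\end{lem}

\begin{proof}
Write $a_k,b_k$ for $a_k(\la),b_k(\la)$. For $0\le r\le t\le l$, put $Z_{r,t}=\tF_{i_{r+1}}^{a_{r+1}}\cdots\tF_{i_t}^{a_t}X_t$. Then
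\begin{equation}\label{eq:wt}
\wt Z_{r,t}=v_r(\la+\wt X_l)-v_t\la.
\end{equation}
It suffices to prove, for $r<t$, that
\[
Z_{r,t}\simeq\tF_{i_t}^{*b_t}Z_{r,t-1},\qquad \eps_{i_{r+1}}(Z_{r+1,t})=0,\qquad \eps^*_{i_t}(Z_{r,t-1})=0.
\]
We use induction on $t-r$. If $t=r+1$, this is \eqref{eq:step} together with the definition of a chain.

Let $t>r+1$, and put $K=Z_{r+1,t-1}$, $i=i_{r+1}$ and $j=i_t$. By definition $Z_{r,t-1}=\tF_i^{a_{r+1}}K$. The induction hypothesis gives $\eps_i(K)=\eps_j^*(K)=0$ and $Z_{r+1,t}\simeq\tF_j^{*b_t}K$. If $i\ne j$, the three assertions follow from Proposition~\ref{prop:crystal}(i). If $i=j$, then $\wt_iK=a_{r+1}+b_t$ by \eqref{eq:wt}, and they follow from Proposition~\ref{prop:crystal}(iii).
\end{proof}

\begin{lem}\label{lem:Z}
For any chain, the following hold.
\begin{enumerate}[\rm(i)]
\item $X_0\in\Cc_{*,v}$, and $Z_0(\la)\simeq X_0\hc\dV_\la$ for $\la\gg0$.
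\item If $\la$ is admissible and $\mu\in\wP_+$, then $\dV_\mu\hc Z_0(\la)\simeq Z_0(\la+\mu)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take $\la\gg0$. Then $\la$ is admissible and $Z_l(\la)=X_l$ is an $R^\la$-module. By \eqref{eq:wt}, we have $a_k(\la)-\wt_{i_k}Z_k(\la)=\ang{h_{i_k},\la}$. So Proposition~\ref{prop:crystal}(i), (ii) show, by descending induction on $k$, that $\eps_j^*(Z_k(\la))\le\ang{h_j,\la}$ for all $j$. Thus $Z=Z_0(\la)$ is an $R^\la$-module.

By Lemma~\ref{lem:grid}, $\Res_{*,\la-v\la}Z$ contains $X_0$ as a module over the first factor. Hence it contains $X_0\otimes Y$ for some simple $Y$. This $Y$ is an $R^\la$-module of weight $v\la-\la$, so $Y\simeq\dV_\la$ and $Z\simeq X_0\hc\dV_\la$.

For $\gamma\in\W^*(X_0)$, we have $\gamma+\la-v\la\in\W^*(Z)$ by \eqref{eq:W}. So $v\la-\gamma$ is a weight of $V(\la)$, and therefore so is $\la-v^{-1}\gamma$. Hence $(v\rho,\gamma)\ge0$, and $X_0\in\Cc_{*,v}$ by \eqref{eq:cone}.

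(ii) Put $P_k=\dM(v_k\mu,\mu)$. We show $P_k\hc Z_k(\la)\simeq Z_k(\la+\mu)$ by descending induction on $k$, the case $k=l$ being trivial. Assume it for $k\ge1$, and put $i=i_k$, $a=a_k(\la)$ and $n=b_k(\mu)$. We have $\eps_i(P_k)=0$ and $P_{k-1}\simeq\tF_i^nP_k$ (\cite[Theorem 2.18]{II}). Moreover $P_{k-1}$ commutes with $L(i)\in\Cc_{v_{k-1}}$.

The module $P_k\circ Z_k(\la)$ has a simple head and is killed by $E_i$. By Lemma~\ref{lem:unmixed}, $L(i^{a+n})\circ P_k\circ Z_k(\la)$ has a simple head, namely
\[
\tF_i^{a+n}Z_k(\la+\mu)=Z_{k-1}(\la+\mu).
\]
On the other hand, it maps onto
\[
L(i^a)\circ P_{k-1}\circ Z_k(\la)\simeq P_{k-1}\circ L(i^a)\circ Z_k(\la),
\]
and hence onto $P_{k-1}\hc Z_{k-1}(\la)$.
\end{proof}

The next proposition also follows from the equivalences between subcategories obtained in \cite{Mur}. We give a direct proof.

\begin{prop}\label{prop:Psi}
The composition $\Psi_v=\F_{i_1}\cdots\F_{i_l}\psi_*$ is defined on $\Cc_{*,v^{-1}}$ and gives a monoidal equivalence
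\[
\Psi_v\colon(\Cc_{*,v^{-1}})^\rev\xrightarrow{\ \sim\ }\Cc_{*,v}.
\]
On simple modules, $\Psi_{v^{-1}}$ is inverse to $\Psi_v$.
\end{prop}

\begin{proof}
We first show that every simple $X_0\in\Cc_{*,v}$ begins a chain. Let $l>0$ and $i=i_1$. Since $(v\rho,\al_i)<0$, we have $\eps_i^*(X_0)=0$. By induction on $l$, it suffices to prove that $X_1=\sigma_i^{-1}X_0$ lies in $\Cc_{*,v_1}$.

Suppose not, and choose $\gamma\in\W^*(X_1)$ of minimal height with $(v_1\rho,\gamma)<0$. Take simple modules $Y_1,Y_2$ with $Y_1\circ Y_2\epi X_1$ and $\wt Y_2=-\gamma$. Then $\eps_i(Y_1)=0$ by \eqref{eq:W}. Also $\eps_i(Y_2)=0$: otherwise $\gamma-\al_i\in\W^*(X_1)$, which contradicts the minimality because $(v_1\rho,\al_i)>0$. Hence $\F_iY_1\circ\F_iY_2\epi X_0$, and $s_i\gamma\in\W^*(X_0)$. But $(v\rho,s_i\gamma)<0$, contrary to \eqref{eq:cone}.

Let $\mathscr S_k$ be the category of modules whose composition factors occur as the terms $X_k$ of chains. By Theorem~\ref{th:refl}, $\F_{i_k}$ restricts to an equivalence $\mathscr S_k\to\mathscr S_{k-1}$. By the above and Lemma~\ref{lem:Z}(i), $\mathscr S_0=\Cc_{*,v}$. It follows that all the $\mathscr S_k$ are monoidal subcategories. Passing to mirror chains, we get $\mathscr S_l=\psi_*(\Cc_{*,v^{-1}})$ and the last assertion.
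\end{proof}

\subsection{An exchange formula}

We denote by $\bar\dA_\la$, $\bar\dC_\la$ and $\bar\dV_\la$ the determinantial modules attached to $(w^{-1},v^{-1})$.

\begin{prop}\label{prop:exchange}
Let $Y\in\Cc_{*,v^{-1}}$ be simple. For $\nu\gg0$, and for $\mu\gg0$ depending on $\nu$, we have
\[
\dV_\mu\hc\psi_*(Y\hc\bar\dV_\nu)\simeq\Psi_v(Y)\hc\dV_{\mu-v^{-1}\nu-\wt Y}.
\]
\end{prop}

\begin{proof}
Consider the chain with $X_l=\psi_*Y$ and $X_0=\Psi_v(Y)$. Lemmas~\ref{lem:grid} and \ref{lem:Z}(i), applied to the mirror chain, give
\[
Y\hc\bar\dV_\nu\simeq\tF_{i_1}^{*c_1}\cdots\tF_{i_l}^{*c_l}Y,\qquad c_k=\ang{h_{i_k},s_{i_{k-1}}\cdots s_{i_1}\nu}.
\]
Put $\la=-v^{-1}\nu-\wt Y$. By \eqref{eq:b}, $\la$ is admissible for $\nu\gg0$, and $a_k(\la)=c_k$. Applying $\psi_*$, we obtain $\psi_*(Y\hc\bar\dV_\nu)\simeq Z_0(\la)$. By Lemma~\ref{lem:Z},
\[
\dV_\mu\hc Z_0(\la)\simeq Z_0(\la+\mu)\simeq X_0\hc\dV_{\la+\mu}
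\]
as soon as $\la+\mu\gg0$.
\end{proof}

\begin{prop}\label{prop:match}\
\begin{enumerate}[\rm(i)]
\item For $Y\in\Cc_{*,v^{-1}}$, we have $Q_{w,v}(\Psi_vY)\simeq0$ if and only if $Q_{w^{-1},v^{-1}}(Y)\simeq0$.
\item For $\kappa\in\wP_+$, we have $Q_{w,v}(\Psi_v\bar\dA_\kappa)\simeq\dA_{-w^{-1}\kappa}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) All the functors are exact, so we may assume that $Y$ is simple. Suppose $Q_{w,v}(\Psi_vY)\not\simeq0$. By Proposition~\ref{prop:kernel}, $Q_w$ does not kill the right-hand side in Proposition~\ref{prop:exchange}. Hence it does not kill $\psi_*(Y\hc\bar\dV_\nu)$ for $\nu\gg0$. By Theorem~\ref{th:Cw}(iii), $Q_{w^{-1}}(Y\hc\bar\dV_\nu)\not\simeq0$ for $\nu\gg0$. Proposition~\ref{prop:kernel} for $(w^{-1},v^{-1})$ gives $Q_{w^{-1},v^{-1}}(Y)\not\simeq0$. The converse follows by interchanging $(w,v)$ and $(w^{-1},v^{-1})$.

(ii) Put $X=\Psi_v\bar\dA_\kappa$ and $\theta=-w^{-1}\kappa$. By (i), $Q_{w,v}(X)\not\simeq0$. Take $\nu\gg0$ and then $\mu\gg0$, and put
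\[
N=\psi_*\bar\dV_\nu,\qquad \mu'=\mu-v^{-1}\nu,\qquad U=X\hc\dV_{\mu'+\theta}.
\]
Proposition~\ref{prop:exchange} with $Y=\one$ gives $\dV_\mu\hc N\simeq\dV_{\mu'}$. Now apply it with $Y=\bar\dA_\kappa$ and with $\kappa+\nu$ in place of $\nu$. We have
\[
\mu-v^{-1}(\kappa+\nu)-\wt\bar\dA_\kappa=\mu'+\theta,
\]
and $\bar\dA_\kappa\hc\bar\dV_{\kappa+\nu}\simeq\bar\dC_\kappa\hc\bar\dV_\nu$ by Lemma~\ref{lem:V}(i). So we get an epimorphism
\[
\dV_\mu\circ N\circ\psi_*\bar\dC_\kappa\epi U.
\]
Here $Q_w(\psi_*\bar\dC_\kappa)\simeq\dC_\theta$ by Theorem~\ref{th:Cw}(iv), and $Q_w(U)\not\simeq0$ by Proposition~\ref{prop:kernel}.

Take $\eta\gg0$. By Lemma~\ref{lem:loc} for $Q_w$, the module $\dC_\eta\hc U$ lies in $\Cc_w$, and in $\tC_w$ it is a quotient of $Q_w(\dC_{\eta+\theta}\circ\dV_\mu\circ N)$. We lift this morphism by Theorem~\ref{th:loc}(iii). Since $(\dC_\eta\hc U)\circ\dC_\xi\simeq\dC_{\eta+\xi}\hc U$ for $\xi\in\wP_+$, we obtain, after enlarging $\eta$, an epimorphism in $R\gmod$
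\begin{equation}\label{eq:lift}
\dC_{\eta+\theta}\circ\dV_\mu\circ N\epi\dC_\eta\hc U.
\end{equation}
The functor $Q_w$ does not kill $\dV_\mu\hc N\simeq\dV_{\mu'}$, so it kills neither $\dV_\mu$ nor $N$. By Theorem~\ref{th:Cw}(ii) and Proposition~\ref{prop:R}(v), the source of \eqref{eq:lift} has a simple head. Therefore $\dC_\eta\hc U\simeq\dC_{\eta+\theta}\hc\dV_{\mu'}$. Applying Lemma~\ref{lem:V}(ii) to both sides, we get
\[
(\dA_\eta\hc X)\hc\dV_{\mu'+\theta+\eta}\simeq\dA_{\eta+\theta}\hc\dV_{\mu'+\theta+\eta}.
\]
Hence $\dA_\eta\hc X\simeq\dA_{\eta+\theta}$, and $Q_{w,v}(X)\simeq\dA_\theta$ by Lemma~\ref{lem:loc}.
\end{proof}

\subsection{The equivalence}

\begin{thm}\label{th:equiv}
For all $v\ble w$, there is a monoidal equivalence $\widetilde\Psi_{w,v}$ such that the diagram
\[
\xymatrix@C=9ex{
(\Cc_{*,v^{-1}})^\rev\ar[r]^-{\Psi_v}_-{\sim}\ar[d]_{Q_{w^{-1},v^{-1}}}&\Cc_{*,v}\ar[d]^{Q_{w,v}}\\
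(\tC_{w^{-1},v^{-1}})^\rev\ar[r]^-{\widetilde\Psi_{w,v}}_-{\sim}&\tC_{w,v}
}
\]
commutes up to isomorphism. For $\kappa\in\wP_+$, it sends $\dM(w^{-1}\kappa,v^{-1}\kappa)$ to $\dA_{-w^{-1}\kappa}$ up to a grading shift.
\end{thm}

\begin{proof}
Consider the exact monoidal functor
\[
G=Q_{w,v}\Psi_v\colon\Cc_{*,v^{-1}}\to(\tC_{w,v})^\rev.
\]
It commutes with the grading shift, and it preserves weights if we relabel the weights of the target by $v^{-1}$. By Proposition~\ref{prop:match}(ii), the objects $G(\bar\dA_\kappa)$ are invertible.

For $Y\in\Cc_{*,v^{-1}}$, the kernel and the cokernel of $R_\kappa(Y)\colon\bar\dA_\kappa\circ Y\to Y\circ\bar\dA_\kappa$ are killed by $Q_{w^{-1},v^{-1}}$. By Proposition~\ref{prop:match}(i), they are killed by $G$. Thus $G(R_\kappa(Y))$ is an isomorphism. By the universal property in Theorem~\ref{th:loc}(ii), $G$ factors through a monoidal functor $\widetilde\Psi_{w,v}$.

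Let $\Psi'$ be a monoidal quasi-inverse of $\Psi_v$. By Proposition~\ref{prop:Psi}, it agrees with $\Psi_{v^{-1}}$ on simple modules. Hence Proposition~\ref{prop:match} for $(w^{-1},v^{-1})$ applies to $\Psi'$, and $Q_{w^{-1},v^{-1}}\Psi'$ factors through $Q_{w,v}$ in the same way. The two induced functors are quasi-inverse to each other, by the uniqueness in the universal property.
\end{proof}

\begin{rem}
For $v=\id$ we have $\Psi_v=\psi_*$, and Theorem~\ref{th:equiv} becomes \cite[Theorem 3.7]{II}. In general, $\widetilde\Psi_{w,v}$ turns right duals in $\tC_{w^{-1},v^{-1}}$ into left duals in $\tC_{w,v}$. Together with the right rigidity of \cite{III}, this gives a second proof of Theorem~\ref{th:rigid}.
\end{rem}

\end{document}
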